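\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\usepackage[headings]{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\prob}{\mathsf{P}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceq}{\coloneqq}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\bar}{\overline}

\title[Critical behavior of pinning models with summable correlations]{The critical behavior of pinning models\\ with summably correlated Gaussian disorder}
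\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the critical behavior of the quenched free energy $f$ for pinning models with Gaussian charges whose covariances decay with a power $\zeta\in(1,2)$ of the distance. We prove that $-\log f(h_c+\delta)$ is of order $\delta^{-1/(\zeta-1)}$ as $\delta\downarrow0$. This holds at strong disorder for every return exponent $\alpha>0$, at weak disorder if $\zeta<4\alpha/(3\alpha+1)$, and, for the standard power-law covariance, at every disorder strength if $\alpha>1$ and $\zeta$ is close to $1$. The transition is therefore of infinite order, with an exponent that depends on the correlations although they are summable. This is contrary to the Weinrib--Halperin picture. We also show that near criticality the contacts gather in dense droplets of length of order $\delta^{-1/(\zeta-1)}$. The proofs combine fractional moments, reflection positivity of the environment, and an induction on scales.

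\medskip
\noindent\emph{AMS subject classification (2020 MSC)}: 60K37, 82B44, 60K35, 82B27
\end{abstract}
\maketitle

\section{The localization transition of the pinning model}

\subsection{The pinning model}

A polymer attracted by a defect line either stays close to the line or escapes from it, depending on the strength of the attraction. The pinning model describes this transition, and it is a standard testing ground for the effect of disorder on critical phenomena \cite{G07}. The central question is how the free energy vanishes at the critical point. We answer it for a class of Gaussian environments with summable correlations.

Let $S=(S_i)_{i\ge0}$, with $S_0=0$, be a renewal process with law $\prob$ and i.i.d.\ increments $T_1,T_2,\ldots$ in $\N\ceq\{1,2,\ldots\}$. We suppose that for some $\alpha>0$ and $c_p\ge1$
\begin{equation}\label{eq:p}
c_p^{-1}t^{-1-\alpha}\le p(t)\ceq\prob[T_1=t]\le c_p\,t^{-1-\alpha}\qquad\text{for all }t\in\N\,.
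\end{equation}
Set $X_a\ceq\ind_{\{a\in S\}}$, and let $L_n\ceq\sum_{a=1}^nX_a$ be the number of contacts. The charges $\omega=(\omega_a)_{a\in\Z}$ form a centered stationary Gaussian sequence with law $\bbP$ and covariances
\[
\bbE[\omega_a\omega_b]=\beta^2\gamma(a-b)\,,\qquad\text{where }\gamma\ge0\text{ and }\sum_{a\in\Z}\gamma(a)=1\,.
\]
The number $\beta>0$ is the \emph{strength} of the disorder. For $n\in\N$ and $h\in\R$ the polymer measure is
\[
\frac{\dd\prob_{n,h,\omega}}{\dd\prob}\ceq\frac{\ee^{\sum_{a=1}^n(h+\omega_a)X_a}X_n}{Z_{n,h}(\omega)}\,,\qquad Z_{n,h}(\omega)\ceq\Ex\big[\ee^{\sum_{a=1}^n(h+\omega_a)X_a}X_n\big]\,.
\]
Since $\omega$ is mixing, the \emph{free energy} $f(h)\ceq\lim_{n\uparrow\infty}n^{-1}\log Z_{n,h}$ exists almost surely and in mean \cite[Theorem~4.6]{G07}. It is non-negative, non-decreasing and convex. The \emph{critical point} $h_c\ceq\inf\{h:f(h)>0\}$ satisfies $-\beta^2/2\le h_c\le0$, by the usual comparisons with the annealed and homogeneous models.

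Our main theorem concerns the following covariances.

\begin{assumption}\label{ass}
For some $\zeta\in(1,2)$ one of the following holds.
\begin{enumerate}[label=(\Alph*)]
\item $\gamma$ is \emph{completely monotone}, i.e.\ a positive mixture of the functions $a\mapsto\lambda^{|a|}$ with $\lambda\in[0,1)$, and $(1+|a|)^\zeta\gamma(a)$ is bounded away from $0$ and $\infty$.
\item $\gamma$ and its Fourier transform are strictly positive, and $\gamma(a)=c_\gamma a^{-\zeta}+O(a^{-2-\eps})$ as $a\uparrow\infty$ for some $c_\gamma,\eps>0$.
\end{enumerate}
\end{assumption}

After normalization, $(1+|a|)^{-\zeta}$ is of type (A) and $(1+a^2)^{-\zeta/2}$ is of type (B).

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold. There are $\beta_-,\beta_+>0$, depending on $p$ and $\gamma$, and $\zeta_0>1$, depending on $p$, with the following property. Suppose that
\begin{enumerate}[label=(\roman*)]
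\item $\beta\ge\beta_+$; or
\item $\alpha>1$, $\zeta<\frac{4\alpha}{3\alpha+1}$ and $0<\beta\le\beta_-$; or
\item $\alpha>1$, $\gamma(a)$ is proportional to $(1+|a|)^{-\zeta}$ with $\zeta\le\zeta_0$, and $\beta>0$ is arbitrary.
\end{enumerate}
Then there exist $c,C>0$ such that for all sufficiently small $\delta>0$
\begin{equation}\label{eq:main}
\exp\Big(-C\delta^{-\frac1{\zeta-1}}\Big)\le f(h_c+\delta)\le\exp\Big(-c\,\delta^{-\frac1{\zeta-1}}\Big)\,.
\end{equation}
\end{theorem}

This also determines the critical behavior of the quantities studied by Giacomin, Legrand and Zamparo \cite{GLZ26}. They prove that $f$ is smooth on $(h_c,\infty)$ and that the largest gap between contacts is asymptotic to $\log n/\mu(h)$, where $\min\{f/3,f^2/(9\beta^2)\}\le\mu\le f$. Hence \eqref{eq:main} holds for $\mu$, with different constants. By convexity it holds for the contact density $\partial_hf$ as well.

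The length $\delta^{-1/(\zeta-1)}$ can be seen in the trajectories. For $r\in\N$ cut $\{1,\ldots,n\}$ into consecutive blocks $I_1,I_2,\ldots$ of $r$ sites, the last one possibly shorter, and put
\[
\varrho_{n,r}\ceq\frac1{rL_n}\sum_i|S\cap I_i|^2\in[0,1]\,.
\]
This is the mean contact density in the block of a uniformly chosen contact.

\begin{theorem}\label{thm:droplets}
In each case of Theorem~\ref{thm:main} the following properties hold, with $h=h_c+\delta$.
\begin{enumerate}[label=(\roman*)]
\item There is $c>0$ such that, for all small $\delta>0$ and all $r\le c\,\delta^{-1/(\zeta-1)}$,
\[
\lim_{n\uparrow\infty}\prob_{n,h,\omega}[\varrho_{n,r}\ge c]=1\qquad\text{for $\bbP$-a.e.\ }\omega\,.
\]
\item For every $\eps>0$ there is $C>0$ such that, for all small $\delta>0$ and all $r\ge C\delta^{-1/(\zeta-1)}$,
\[
\limsup_{n\uparrow\infty}\bbE\big[\Ex_{n,h,\cdot}[\varrho_{n,r}]\big]\le\eps\,.
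\]
\end{enumerate}
\end{theorem}

Thus the global contact density vanishes faster than any power of $\delta$, while the density seen from a contact stays of order one. Our last result shows that summability alone implies no lower bound on $f$ near $h_c$.

\begin{theorem}\label{thm:flat}
For every $p$ as in \eqref{eq:p} and every non-decreasing $\phi:(0,\infty)\to(0,\infty)$ there is a summable, completely monotone $\gamma$ such that, if $\beta$ is large, $f(h_c+\delta)\le\phi(\delta)$ for all small $\delta>0$.
\end{theorem}

\subsection{Discussion of the results}

\noindent{\it Earlier work.} For independent charges, Giacomin and Toninelli \cite{GT06} proved the smoothing inequality $f(h_c+\delta)=O(\delta^2)$. When such disorder is relevant, it has been predicted that $-\log f(h_c+\delta)$ is of order $\delta^{-1/2}$ \cite{DR14,TC01}; see \cite{Mon17} for a different prediction and \cite{CDDHLS21} for a proof in the toy model of \cite{DR14}. For Gaussian charges with summable correlations, Berger \cite{Ber13} obtained the bound $O(\delta^2)$, and Berger and Poisat \cite{BP15} found the weak disorder asymptotics of $h_c$ when $\Ex[T_1]<\infty$. The annealed model, a hierarchical model and continuum limits are studied in \cite{Poi13}, \cite{BT13} and \cite{SWW26}, respectively. The localized phase is analyzed in \cite{GLZ26}, which asks whether slowly decaying correlations produce the same phenomenology as independent charges. To our knowledge, $O(\delta^2)$ was the best upper bound in the setting of Theorem~\ref{thm:main}.

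Sharp results are available in some other settings. Berger and Lacoin \cite{BL12} found a correlation-dependent power law for a binary environment made of heavy-tailed blocks. Berger \cite{Ber14} found a transition of infinite order for the signs of a Gaussian sequence with non-summable correlations. In both cases long attractive regions have subexponentially small probability. A transition of infinite order also occurs for the copolymer with $\alpha=0$ \cite{BGL19}. In these three examples the critical point is explicit, whereas here it is not.

\medskip
\noindent{\it The Weinrib--Halperin picture.} According to \cite{WH83}, Gaussian disorder with summable correlations should behave at criticality like independent disorder. One part of this prediction is the criterion for disorder relevance, which we do not contradict. The other part is that the critical behavior of the disordered system does not depend on the tail of $\gamma$. Theorem~\ref{thm:main} disproves this for the pinning model, even at arbitrarily weak disorder. For fixed $p$ and $\beta$, case $(iii)$ gives a continuum of distinct critical behaviors.

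\medskip
\noindent{\it The mechanism.} Here is the heuristic behind \eqref{eq:main}. A stretch of environment that has probability $q$ and carries a weight $W$ is found every $1/q$ sites. Reaching it costs $q^{1+\alpha}$, so it is useful if $qW^{1/(1+\alpha)}>1$. The transition is therefore governed by moments of order $1/(1+\alpha)$. In such a moment the contacts attract each other through $\gamma$, like the spins of Dyson's ferromagnet \cite{Dys69}. A dense cluster of $s$ contacts gains $\delta s$ in the bulk and loses $s^{2-\zeta}$ at its boundary. It becomes useful when $s$ exceeds $\delta^{-1/(\zeta-1)}$, and its probability is exponentially small in $s$.

The difficulty is to show that no sparser arrangement of contacts does better, at a critical point whose value is unknown. No error of volume order can be afforded. We do not identify the constant in the exponent of \eqref{eq:main}, nor the full set of parameters for which \eqref{eq:main} holds, and we make no claim for $\zeta\ge2$.

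\subsubsection*{Organization of the paper and overview of the proofs}
Section~\ref{sec:tools} adapts known tools. These are the rare stretch strategy \cite{BG04,GT06}, fractional moments \cite{DGLT09,Ton08}, Gaussian interpolation, and the chessboard and Gaussian domination inequalities \cite{FILS78,FSS76} (see also \cite{Bis09}). Section~\ref{sec:scales} contains the main new argument. At $h=h_c$, a configuration whose local density drops at scale $r$ pays a cost of order $r^{1-\zeta}$ per contact. The entropy that competes with this cost is controlled by the same estimate at smaller scales, which leads to an induction. Section~\ref{sec:seed} starts the induction in each of the three cases. Section~\ref{sec:proofs} deduces the theorems. We assume that $\gamma$ is completely monotone until Section~\ref{sec:B}, where type (B) is treated.

\section{Dealing with fractional moments}\label{sec:tools}

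Intervals of sites are subsets of $\Z$, and $\langle\cdot,\cdot\rangle$ is the scalar product of $\ell^2(\Z)$. In Sections~\ref{sec:tools}--\ref{sec:seed} the constants $c,C$ depend only on $p$, unless stated otherwise. We set
\[
\theta_*\ceq\frac1{1+\alpha}\qquad\text{and}\qquad\theta_r\ceq\theta_*+\frac1r\,.
\]
The \emph{weight} of a set $A=\{a_1<\cdots<a_N\}\subset\Z$ is
\[
W_h(A)\ceq\ee^{hN+\omega(A)}\prod_{i=2}^Np(a_i-a_{i-1})\,,\qquad\omega(A)\ceq\sum_{a\in A}\omega_a\,,
\]
and $W_h(\emptyset)\ceq1$. The weight $W_h(\cA)$ of a family $\cA$ is the sum of the weights of its members. We write $W\ceq W_{h_c}$. For $1\le j\le N$, let $W_{N,j}$ be the $W$-weight of all sets with $N$ points whose $j$-th point is the origin. Let $W_{N,j}[\mathcal E]$ be the contribution of those that satisfy a condition $\mathcal E$.

The variance of $\omega(A)$ is at most $\beta^2|A|$, so $\bbE[W_{N,j}]\le\ee^{\beta^2N/2}$. We shall often use the inequality $(\sum x_i)^\theta\le\sum x_i^\theta$ for $\theta\le1$, and Jensen's inequality to lower the order of a moment.

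\subsection{Gaussian interpolation}

Call a function of finitely many variables \emph{admissible} if it is positive and smooth, and its logarithm has bounded first and second derivatives. Sums and products of admissible functions are admissible, and so is $W_h(\cA)^\theta$ for a finite non-empty family $\cA$.

\begin{lemma}\label{lem:interp}
Let $F_1,\ldots,F_l$ be admissible functions of a centered Gaussian vector with covariance matrix $\Sigma$. Then $\log\bbE[\prod_iF_i]-\sum_i\log\bbE[F_i]$ lies between the infimum and the supremum over $z_1,\ldots,z_l$ of
\[
\sum_{i<j}\big\langle\nabla\log F_i(z_i),\Sigma\,\nabla\log F_j(z_j)\big\rangle\,.
\]
In particular, for finite non-empty families $\cA_i$ and $\theta\in(0,1]$
\begin{equation}\label{eq:decouple}
\bbE\Big[\prod_iW(\cA_i)^\theta\Big]\le\exp\Big(\beta^2\max_{A_i\in\cA_i}\sum_{i<j}\langle\ind_{A_i},\gamma*\ind_{A_j}\rangle\Big)\prod_i\bbE\big[W(\cA_i)^\theta\big]\,.
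\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:interp}]
Take independent copies $\xi,\xi_1,\ldots,\xi_l$ of the vector and put $z_i\ceq\sqrt t\,\xi+\sqrt{1-t}\,\xi_i$. By Gaussian integration by parts, the derivative in $t$ of $\bbE[\prod_iF_i(z_i)]$ is the expectation of $\prod_iF_i(z_i)$ times the displayed sum. Integrate the logarithmic derivative over $t\in[0,1]$. For \eqref{eq:decouple}, note that $\nabla\log W(\cA)$ is a convex combination of the vectors $\ind_A$, $A\in\cA$.
\end{proof}

\subsection{An a priori bound at the critical point}

Let $U_{L,h}$ be the $W_h$-weight of all non-empty subsets of $[1,L]$.

\begin{lemma}\label{lem:rare}
If $L\in\N$, $t\in\R$ and $q\ceq\bbP[U_{L,h}\ge\ee^t]>0$, then
\begin{equation}\label{eq:rare}
f(h)\ge\frac qL\Big[t-(1+\alpha)\log\frac Lq-C\Big]\,.
\end{equation}
Moreover, if $\cA$ is a family of non-empty subsets of $[1,L]$ with at most $N\le L$ points each, then for $\theta\in[\theta_*,1]$
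\begin{equation}\label{eq:apriori}
\bbE\big[W(\cA)^\theta\big]\le C(1+\beta^2)L^6\,\ee^{2(\theta-\theta_*)\beta^2N}\,.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rare}]
Call the block $((i-1)L,iL]$ good if the corresponding translate of $U_{L,h}$ is at least $\ee^t$. Let $0<i_1<i_2<\cdots$ be the indices of the good blocks and put $i_0\ceq0$. By ergodicity, $i_m/m\to1/q$ almost surely. Let $n\ceq i_mL+1$, and keep in $Z_{n,h}$ the trajectories that, before $n$, visit all good blocks and no other block. By \eqref{eq:p},
\[
\log Z_{n,h}\ge\sum_{j=1}^m\Big[t-C-(1+\alpha)\log\big(L(i_j-i_{j-1})\big)\Big]+h+\omega_n-C-(1+\alpha)\log L\,.
\]
Concavity of the logarithm gives \eqref{eq:rare} as $m\uparrow\infty$.

Since $f(h_c)=0$, it follows that $\bbP[W(\cA)\ge u]\le CLu^{-\theta_*}$ for all $u>0$. By Minkowski's inequality, $\bbE[W(\cA)^2]\le u_0\ceq L^4\ee^{2\beta^2N}$. Hence the event $W(\cA)>u_0$ contributes at most $1$ to $\bbE[W(\cA)^\theta]$. Integrating the tail bound over $[1,u_0]$, we get $\bbE[W(\cA)^\theta]\le2+CLu_0^{\theta-\theta_*}\log u_0$, which implies \eqref{eq:apriori}.
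\end{proof}

\subsection{Decomposition of the covariance into scales}

For $r\ge0$ define $\lambda_r\in[0,1)$ by $\lambda_r/(1-\lambda_r)^2=r^2$. We use the probability kernels
\[
\kk_r(a)\ceq\frac{1-\lambda_r}{1+\lambda_r}\,\lambda_r^{|a|}\,,\qquad\text{with Fourier transform}\qquad\widehat\kk_r(x)=\frac1{1+2r^2(1-\cos x)}\,.
\]
One has $\kk_r(0)=(1+4r^2)^{-1/2}$, and for $r\ge1$
\begin{equation}\label{eq:kernel}
\frac{\ee^{-|a|/r}}{3r}\le\kk_r(a)\le\frac{\ee^{-|a|/(2r)}}{2r}\,,\qquad\sum_{a\in\Z}|\kk_r(a+1)-\kk_r(a)|\le\frac1r\,.
\end{equation}
We measure the density of a set $A$ at scale $r$ by $D_r(A)/|A|$, where
\[
D_r(A)\ceq\langle\ind_A,\kk_r*\ind_A\rangle\,.
\]
The formula for $\widehat\kk_r$ shows that $D_r(A)$ is non-increasing in $r$, with $D_0(A)=|A|$. For $r\ge1$, \eqref{eq:kernel} gives
\begin{equation}\label{eq:D}
D_r(A)\le\frac{|A|^2}{2r}\qquad\text{and}\qquad\frac1{9r}\sum_i|A\cap I_i|^2\le D_r(A)\le\frac Cr\sum_i|A\cap I_i|^2\,.
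\end{equation}
The lower bound holds for any disjoint intervals $I_i$ of at most $r$ sites. The last upper bound holds when $r\in\N$ and the $I_i$ partition $\Z$ into intervals of $r$ sites.

Complete monotonicity means that $\gamma=\int\kk_r\,\nu(\dd r)$ for a probability measure $\nu$ on $[0,\infty)$. We put
\[
\tau(r)\ceq\nu([r,\infty))\qquad\text{and}\qquad\Gamma(n)\ceq\sum_{|a|\ge n}\gamma(a)=\int\frac{2\lambda_r^n}{1+\lambda_r}\,\nu(\dd r)\quad(n\in\N)\,.
\]
Under Assumption~\ref{ass}(A) there is $c_0>0$ such that
\begin{equation}\label{eq:tau}
\tau(r)\ge c_0r^{1-\zeta}\qquad\text{for all }r\ge1\,.
\end{equation}
Indeed, $c_1n^{1-\zeta}\le\Gamma(n)\le c_2n^{1-\zeta}$ for some $c_1,c_2>0$. Splitting the integral at $r=n$ gives $\Gamma(Kn)\le\tau(n)+\ee^{-(K-1)/2}\Gamma(n)$, and it suffices to choose $K\in\N$ with $c_2\ee^{-(K-1)/2}\le c_1/(2K)$. If $\gamma(a)$ is proportional to $(1+|a|)^{-\zeta}$, comparison with integrals allows $c_1=1/3$ and $c_2=2$. In that case $c_0$ does not depend on $\zeta\in(1,2)$.

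\subsection{Reflection positivity and Gaussian domination}

A \emph{tile} of length $L$ is an admissible function $F$ of $\omega_1,\ldots,\omega_L$. Its mirror image $\bar F$ is obtained by reversing the order of the arguments. The tile $F\otimes G$ is the product of $F$ with the translate of $G$ placed immediately to its right. The constant tile $1$ of length $d$ is denoted by $1_d$. Define
\[
\Lambda(F)\ceq\limsup_{m\uparrow\infty}\bbE\big[(F\otimes\bar F)^{\otimes m}\big]^{\frac1{2m}}\,.
\]
By Lemma~\ref{lem:interp} and the summability of $\gamma$, attaching fixed tiles at the two ends changes this expectation by a factor bounded away from $0$ and $\infty$. In particular $\Lambda(\bar F)=\Lambda(F)$. The map $\Lambda$ is monotone and positively homogeneous, and $\Lambda(1_d)=1$.

For $r$ with $\tau(r)>0$ we introduce the probability kernel and the operator
\[
\kappa_r\ceq\frac1{\tau(r)}\int_{[r,\infty)}\kk_{r'}\,\nu(\dd r')\qquad\text{and}\qquad\cL_rg\ceq\beta^2\tau(r)\,(g-\kappa_r*g)\,.
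\]

\begin{proposition}\label{prop:RP}
Let $F_1,\ldots,F_l$ be tiles and $\Phi\ceq F_1\otimes\cdots\otimes F_l$. Then
\begin{equation}\label{eq:chess}
\bbE[\Phi]\le\prod_{i=1}^l\Lambda(F_i)\,.
\end{equation}
More generally, if $g:\Z\to\R$ is constant on the interval occupied by each tile and vanishes elsewhere, then
\begin{equation}\label{eq:GD}
\bbE\big[\Phi(\omega+\cL_rg)\big]\le\ee^{\frac12\langle g,\cL_rg\rangle}\prod_{i=1}^l\Lambda(F_i)\,.
\end{equation}
\end{proposition}

Expanding the product in the definition of $\Lambda$ and using \eqref{eq:chess}, we see that $\Lambda$ is subadditive on tiles of a given length.

\begin{proof}[Proof of Proposition~\ref{prop:RP}]
The vectors $(\omega_a)_{1\le a\le L}$ and $(\omega_{1-a})_{1\le a\le L}$ have the same covariance matrix $\Sigma$. Their cross-covariance $\Sigma'=(\beta^2\gamma(a+b-1))_{a,b}$ is positive semi-definite by complete monotonicity. So is $\Sigma-\Sigma'$, which is half the covariance of their difference. The pair is therefore distributed as $(\xi+\xi_1,\xi+\xi_2)$, with independent Gaussian vectors of covariances $\Sigma'$, $\Sigma-\Sigma'$ and $\Sigma-\Sigma'$. Conditioning on $\xi$ and applying the Cauchy--Schwarz inequality, we get for all tiles $G,G'$
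\[
\bbE[\bar G\otimes G']\le|G|\,|G'|\,,\qquad\text{where }|G|^2\ceq\bbE[\bar G\otimes G]\,.
\]
Given tiles $F$ and $G$, put $u_m\ceq\bbE[\bar G\otimes(\bar F\otimes F)^{\otimes m}\otimes G]$. The last inequality gives $u_m^2\le u_0u_{2m}$, so $u_1/u_0\le(u_{2^n}/u_0)^{2^{-n}}$. Letting $n\uparrow\infty$, we find $|F\otimes G|\le\Lambda(F)|G|$. Iterating this and using $\bbE[\Phi]\le|\Phi|$ proves \eqref{eq:chess}.

Now write $\omega=\omega'+\omega''$, where the two fields are independent and $\omega'$ has covariance function $v\kappa_r$, with $v\ceq\beta^2\tau(r)$. Both covariances are completely monotone. Hence \eqref{eq:chess} holds, with the same proof, for tiles that are functions of the pair $(\omega',\omega'')$. For a tile $F$ of length $L$ and $t\in\R$ set
\[
F^{[t]}\ceq F(\omega+vt)\exp\big(-t\,\omega'([1,L])-vt^2L/2\big)\,.
\]
Let $g_i$ be the value of $g$ on the $i$-th tile. The Cameron--Martin formula for $\omega'$ gives
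\begin{equation}\label{eq:CM}
\bbE\big[F_1^{[g_1]}\otimes\cdots\otimes F_l^{[g_l]}\big]=\ee^{-\frac12\langle g,\cL_rg\rangle}\,\bbE\big[\Phi(\omega+\cL_rg)\big]\,.
\end{equation}
Apply this identity first to $\Phi=(F\otimes\bar F)^{\otimes m}$ and $g=t\ind_{[1,2mL]}$. The $\ell^1$ norm of $\cL_rg$ is $o(m)$, and the partial derivatives of $\log\Phi$ are bounded uniformly in $m$. Thus $\Lambda(F^{[t]})=\Lambda(F)$. Then \eqref{eq:GD} follows by applying \eqref{eq:chess} to the left-hand side of \eqref{eq:CM}.
\end{proof}

\section{The cost of sparse configurations}\label{sec:scales}

The goal of this section is the following criterion. It says that if sparse configurations are penalized at one sufficiently large scale $R$, then they are penalized at every larger scale.

\begin{proposition}\label{prop:key}
Suppose that \eqref{eq:tau} holds with some $\zeta\in(1,2)$, and let $\rho\in(0,1/3)$. There is $C_*$, depending only on $p,\zeta,c_0,\rho$, with the following property. Assume that for some $R\ge2$, $\theta\in[\theta_R,1]$ and $\delta_0>0$
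\begin{gather}
\min\{1,\beta^2\}\,R^{2-\zeta}\ge C_*\log R\,,\label{eq:large}\\
\bbE\big[W_{N,j}[D_R\le3\rho N]^\theta\big]\le R^5\ee^{-\delta_0N}\qquad\text{for all }1\le j\le N\,.\label{eq:seed}
\end{gather}
Then there are $c_\circ,C_\circ>0$ such that for all $r\ge R$, $\theta\in[\theta_*,\theta_r]$ and $1\le j\le N$
\begin{equation}\label{eq:key}
\bbE\big[W_{N,j}[D_r\le\rho N]^\theta\big]\le C_\circ\,r\,\ee^{-c_\circ\tau(r)N}\,.
\end{equation}
\end{proposition}

The proof needs two lemmas. The first bounds the entropy of a group of $s$ contacts, and the second is the estimate at a single scale.

\subsection{Groups of contacts}

Let $P_{s,L}$ be the $W$-weight of the subsets of $[1,L]$ that have $s$ points and contain $1$ and $L$. It is equal to its mirror image. Empty families are omitted from all sums. For $\theta\in(\theta_*,1]$ define
\[
\chi_\theta(s)\ceq\Big(\sum_{t\in\N}p(t)^\theta\Big)\sum_{L\in\N}\Lambda(P_{s,L}^\theta)\qquad\text{and}\qquad y_\theta(N)\ceq\max_{1\le j\le N}\bbE[W_{N,j}^\theta]\,.
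\]
By \eqref{eq:p}, the first factor in $\chi_\theta(s)$ lies between $1$ and $C/(\theta-\theta_*)$.

\begin{lemma}\label{lem:groups}
Let $\theta=\theta_*+\eta\le1$ with $\eta>0$. For all $s$ and $L$
\begin{equation}\label{eq:short}
\Lambda(P_{s,L}^\theta)\le C\ee^{2\eta\beta^2s}\,,
\end{equation}
and for $s\ge2$
\begin{equation}\label{eq:long}
\sum_{L\ge8(1+\beta^2)s^3}\Lambda(P_{s,L}^\theta)\le\frac{Cs^{3+\alpha}}\eta\,\max_{0<i<s}\sqrt{y_\theta(2i)\,y_\theta(2s-2i)}\,.
\end{equation}
In particular, $\chi_\theta(s)$ is finite for every $s\in\N$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:groups}]
The product $p(1)^{m-1}P_{s,L}^{\otimes m}$ is the weight of a family of subsets of $[1,mL]$ with $ms$ points. So \eqref{eq:short} follows from \eqref{eq:apriori}.

Let $L\ge8(1+\beta^2)s^3$ and $d\ceq\lfloor L/(4s)\rfloor\ge L/(8s)$. Each set counted in $P_{s,L}$ has a gap of length at least $L/s$. This gap contains one of the at most $8s$ intervals $((j-1)d,jd]$ included in $[1,L]$. Fix this interval and the number $i$ of points to its left. Then
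\[
P_{s,L}^\theta\le C(L/s)^{-(1+\alpha)\theta}\sum_{i,j}F_{i,j}\,,\qquad F_{i,j}\ceq(Y\otimes1_d\otimes Y')^\theta\,.
\]
Here $Y$ is the weight of the sets of $i$ points that start at $1$ and lie to the left of the interval. Similarly, $Y'$ is the weight of the sets of $s-i$ points that end at $L$ and lie to its right.

Apart from its two ends, $(F_{i,j}\otimes\bar{F_{i,j}})^{\otimes m}$ consists of alternating factors $(Y'\otimes\bar{Y'})^\theta$ and $(\bar Y\otimes Y)^\theta$, separated by $d$ empty sites. Their expectations are at most $y_\theta(2s-2i)/p(1)$ and $y_\theta(2i)/p(1)$, respectively. Since $\gamma$ is non-increasing in $|a|$ with sum $1$, the interaction of one point with all points of the other factors is at most
\[
3s\gamma(d)+2s\sum_{n\ge1}\gamma(nL)\le\frac{3s}d\,.
\]
So the exponent in \eqref{eq:decouple} is at most $3\beta^2s^2/d\le3$ per tile of length $L$. It follows that $\Lambda(F_{i,j})\le C\sqrt{y_\theta(2i)y_\theta(2s-2i)}$. Subadditivity of $\Lambda$ and summation over $L$ give \eqref{eq:long}.
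\end{proof}

\subsection{Loss of density at one scale}

\begin{lemma}\label{lem:onescale}
Let $1\le r\le r'$ with $\tau(r')>0$, let $\eps>0$ and $\theta\in(\theta_*,1]$, and let $s$ be an integer with $1\le s\le\eps r/12$. Put $\chi\ceq\max\{1,\chi_\theta(1),\ldots,\chi_\theta(s)\}$. Then for all $1\le j\le N$
\[
\bbE\big[W_{N,j}[D_r-D_{r'}\ge\eps N]^\theta\big]\le\exp\Big(\frac{2\log\chi}s\,N-\frac{\theta^2\beta^2\tau(r')\,\eps}4\,N\Big)\,.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:onescale}]
By \eqref{eq:D} the left-hand side vanishes unless $N\ge2\eps r$, which we assume. Split $\{1,\ldots,N\}$ into $l\le N/s+2\le2N/s$ intervals of sizes $s_1,\ldots,s_l\le s$, in such a way that $j$ is an endpoint of one of them. This splits every set counted in $W_{N,j}$ into $l$ groups of consecutive points.

A \emph{cell} $\mathcal C$ consists of all such sets with prescribed positions for the first and last point of each group. It is determined by the numbers $b_1,\ldots,b_l$ of sites spanned by the groups and by the gaps $t_1,\ldots,t_{l-1}$ between them. Up to a translation,
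\[
W(\mathcal C)=\Big(\prod_{i<l}p(t_i)\Big)\,P_{s_1,b_1}\otimes1_{t_1-1}\otimes P_{s_2,b_2}\otimes\cdots\otimes P_{s_l,b_l}\,.
\]
Fix a cell that contains a set $A_0$ with $D_r(A_0)-D_{r'}(A_0)\ge\eps N$. Let $u$ be equal to $s_i/b_i$ on the span of the $i$-th group and to $0$ elsewhere. For every $A\in\mathcal C$ we have $\langle\ind_A,u\rangle=\langle u,u\rangle$, and the partial sums of $\ind_A-u$ are at most $s$ in modulus. Summation by parts and \eqref{eq:kernel} give
\begin{equation}\label{eq:parts}
\big|\langle\ind_A-u,\kappa*v\rangle\big|\le\frac{sN}r\qquad\text{for }\kappa\in\{\kk_r,\kk_{r'},\kappa_{r'}\}\text{ and }v\in\{\ind_A,u\}\,.
\end{equation}

Write $\cL\ceq\cL_{r'}$ and $J\ceq\beta^2\tau(r')$. By \eqref{eq:parts}, $\langle\ind_A,\cL u\rangle\ge\langle u,\cL u\rangle-JsN/r$ for every $A\in\mathcal C$. Hence shifting $\omega$ by $\theta\cL u$ multiplies $W(\mathcal C)^\theta$ by at least $\exp(\theta^2\langle u,\cL u\rangle-\theta^2JsN/r)$. Applying \eqref{eq:GD} with $g=\theta u$, we obtain
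\[
\bbE\big[W(\mathcal C)^\theta\big]\le\exp\Big(-\frac{\theta^2}2\langle u,\cL u\rangle+\frac{\theta^2JsN}r\Big)\prod_{i<l}p(t_i)^\theta\prod_{i\le l}\Lambda(P_{s_i,b_i}^\theta)\,.
\]
Since $1-\widehat\kappa_{r'}\ge\widehat\kk_r-\widehat\kk_{r'}$, the bound \eqref{eq:parts} with $A=A_0$ yields
\[
\langle u,\cL u\rangle\ge J\big\langle u,(\kk_r-\kk_{r'})*u\big\rangle\ge JN\Big(\eps-\frac{4s}r\Big)\,.
\]
The exponential above is thus at most $\exp(-\theta^2JN(\eps/2-3s/r))\le\exp(-\theta^2J\eps N/4)$. The sum of the remaining factors over all cells is at most $\chi^l$.
\end{proof}

\subsection{Induction on scales}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
For $n\ge0$ put
\[
r_n\ceq2^nR\,,\qquad t_n\ceq c_0r_{n+1}^{1-\zeta}\,,\qquad\eps_n\ceq\eps_02^{-n(2-\zeta)/4}\,,\qquad s_n\ceq\lfloor\eps_nr_n/12\rfloor\,,
\]
where $\eps_0$ is chosen so that $\sum_n\eps_n=\rho$. If $C_*$ is large, \eqref{eq:large} forces $\eps_nr_n\ge12$, so $s_n\ge\eps_nr_n/24$. We claim that for all $n\ge0$, all $\eps\ge\eps_n$, all $r'\ge r_n$ with $\tau(r')\ge t_n$, and all $N,j$
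\begin{equation}\label{eq:Hn}
\bbE\big[W_{N,j}[D_{r_n}-D_{r'}\ge\eps N]^{\theta_{r_n}}\big]\le\exp\big(-\theta_*^2\beta^2t_n\eps N/8\big)\,.
\end{equation}
The choice $r'=r_{n+1}$ is allowed by \eqref{eq:tau}.

Let $n\ge0$ and assume the claim for all indices $m<n$. Set $\theta\ceq\theta_{r_n}$. By \eqref{eq:D}, a set with $N\le2s_n$ points has $D_{r_n}\le\rho N$. So either $D_R\le3\rho N$, or $D_{r_m}-D_{r_{m+1}}\ge\eps_mN$ for some $m<n$. The hypothesis \eqref{eq:seed} and the induction hypothesis control these families through moments of order at least $\theta$. Jensen's inequality therefore gives
\[
y_\theta(N)\le R^5+n\qquad\text{for all }N\le2s_n\,.
\]
Lemma~\ref{lem:groups} with $\eta=1/r_n$ now shows that $\log\chi_\theta(s)\le C(1+\beta^2)\log r_n$ for all $s\le s_n$. By Lemma~\ref{lem:onescale}, the claim holds for $n$ provided that
\[
\beta^2t_n\eps_n^2r_n\ge C(1+\beta^2)\log r_n\,.
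\]
We have $t_n\eps_n^2r_n\ge\frac12c_0\eps_0^2R^{2-\zeta}2^{n(2-\zeta)/2}$ and $\log r_n\le(n+1)\log R$. Hence this condition follows from \eqref{eq:large} for all $n$ at once, if $C_*$ is large enough. This proves \eqref{eq:Hn}.

Given $r\ge R$, let $n$ be the smallest index with $t_n\le\tau(r)$. If $n\ge1$, then $t_{n-1}>\tau(r)\ge c_0r^{1-\zeta}$, so $r_n<r$ and $t_n\ge\tau(r)/2$. In every case $r_n\le r$ and $t_n\ge\min\{t_0,1/2\}\tau(r)$. The numbers
\[
\eps_m'\ceq\eps_m+\rho\,(1-2^{1-\zeta})\,t_n/t_m\,,\qquad0\le m\le n\,,
\]
have sum at most $2\rho$. Thus a set with $N$ points and $D_r\le\rho N$ satisfies one of the following: $D_R\le3\rho N$; or $D_{r_m}-D_{r_{m+1}}\ge\eps_m'N$ for some $m<n$; or $D_{r_n}-D_r\ge\eps_n'N$. Each product $t_m\eps_m'$ is at least a constant times $\tau(r)$. So \eqref{eq:seed}, \eqref{eq:Hn} and Jensen's inequality bound the left-hand side of \eqref{eq:key} by $(R^5+n+1)\ee^{-c_\circ\tau(r)N}$ for some $c_\circ>0$. Since $n\le r$, the proof is complete.
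\end{proof}

\section{The initial scale}\label{sec:seed}

We verify \eqref{eq:large} and \eqref{eq:seed} in the three cases of Theorem~\ref{thm:main}. In the first two we use only complete monotonicity and \eqref{eq:tau}, and the thresholds $\beta_\pm$ depend only on $p$, $\zeta$ and $c_0$.

\subsection{Strong disorder}\label{sec:strong}

Apply \eqref{eq:apriori} with $\theta=\theta_*$ to the single set $[1,L]$ and let $L\uparrow\infty$. This gives $h_c\le-\theta_*\beta^2/2-\log p(1)$. Take $\rho\ceq1/6$. Fix $R$ so large that $\theta_R\le1$, $R^{2-\zeta}\ge C_*\log R$ and $\theta_*^2R\,\tau(R)\ge4$. If $|A|=N$ and $D_R(A)\le N/2$, then
\begin{equation}\label{eq:boundary}
N-\langle\ind_A,\gamma*\ind_A\rangle=\int\big(N-D_r(A)\big)\,\nu(\dd r)\ge\frac{\tau(R)N}2\,.
\end{equation}
With $\theta\ceq\theta_R$ we deduce that
\[
\log\bbE\big[\ee^{\theta(h_cN+\omega(A))}\big]\le N\Big(C+\frac{\beta^2}{2R}-\frac{\theta_*^2\beta^2\tau(R)}4\Big)\le N\Big(C-\frac{\beta^2}{2R}\Big)\,.
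\]
Since $\sum_tp(t)^\theta\le CR$, the left-hand side of \eqref{eq:seed} is at most $(CR\,\ee^{-\beta^2/(2R)})^N$. Hence \eqref{eq:large} and \eqref{eq:seed} hold for all large $\beta$.

\subsection{Weak disorder}\label{sec:weak}

Let $\alpha>1$ and $\zeta<4\alpha/(3\alpha+1)$. The latter condition means that we can fix $\sigma$ with
\begin{equation}\label{eq:sigma}
\frac{\zeta-1}{2-\zeta}<\sigma<\frac{\alpha-1}{2(\alpha+1)}\,.
\end{equation}
For $\beta\le1$ set
\[
\ell\ceq\lceil\beta^{-2}\rceil\,,\quad q\ceq\lceil\ell^\sigma\rceil\,,\quad R\ceq q\ell\,,\quad\theta\ceq\theta_*+\frac1q\,,\quad H\ceq4\Ex[T_1]+4\,,\quad\rho\ceq\frac1{54H}\,.
\]
For small $\beta$ we have $\theta_R\le\theta\le\min\{1,2\theta_*\}$, and \eqref{eq:large} holds by the first inequality in \eqref{eq:sigma}. Note also that $\beta^2\ell\le2$.

Partition $\Z$ into the blocks $((i-1)\ell,i\ell]$. Let $Q_m$ be the $W$-weight of the subsets of $[1,m\ell]$ that meet all $m$ blocks. Here the exact power of $\ell$ in the a priori bound matters.

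\begin{lemma}\label{lem:runs}
For all $m\in\N$ one has $\Lambda(Q_m^\theta)\le C\ell^{2\theta}\ee^{C\sqrt{\log\ell}}\,\ee^{4m/q}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:runs}]
For $x<y$ let $Z(x,y)\ceq\Ex[\ee^{\sum_{x<a<y}(h_c+\omega_a)X_{a-x}}X_{y-x}]$. By the renewal theorem $\inf_n\Ex[X_n]>0$, so Jensen's inequality gives
\begin{equation}\label{eq:bridge}
\log Z(x,y)\ge-C+\sum_{x<a<y}(h_c+\omega_a)\,\Ex[X_{a-x}\mid X_{y-x}=1]\,.
\end{equation}
Let $B$ be the minimum of $Z(x,y)$ over $x$ in one block and $y$ in the next. For each of these $\ell^2$ pairs the sum in \eqref{eq:bridge} is Gaussian, with mean at least $-2$ and variance at most $4$. Hence $\bbE[\log B]\ge-C-C\sqrt{\log\ell}$, and $\bbE[B^\theta]\ge c\,\ee^{-C\sqrt{\log\ell}}$.

Consider $n$ consecutive sets counted in $Q_m^{\otimes n}$. Join the last point $x$ of each of them to the first point $y$ of the next by an arbitrary subset of $(x,y)$. The resulting set, together with the $n-1$ pairs $(x,y)$, determines the original sets. Therefore
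\[
Q_m^{\otimes n}\,B_1\cdots B_{n-1}\le\ell^{2(n-1)}\,U_{nm\ell,h_c}\,,
\]
where $B_i$ is the copy of $B$ at the $i$-th junction. All factors on the left are increasing in $\omega$. By Pitt's theorem \cite{Pit82}, increasing functions of a Gaussian vector with non-negative covariances are positively correlated. Thus
\[
\bbE\big[(Q_m^\theta)^{\otimes n}\big]\,\bbE[B^\theta]^{n-1}\le\ell^{2\theta(n-1)}\,\bbE[U_{nm\ell,h_c}^\theta]\,.
\]
We conclude by \eqref{eq:apriori}, since $\bar{Q_m}=Q_m$.
\end{proof}

We now prove \eqref{eq:seed}. Let $A$ have $N$ points and $D_R(A)\le3\rho N$. Suppose that it meets $M$ blocks, which form $K$ maximal runs of consecutive blocks. Then $A$ is covered by at most $M/q+K$ disjoint intervals of at most $R$ sites. By \eqref{eq:D} and the Cauchy--Schwarz inequality,
\[
M\ell+KR\ge\frac N{27\rho}=2HN\,.
\]
So one of two alternatives holds: either $M\ell\ge HN$, or else $K\ge N/R$ and $M\le Kq$.

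Consider the first alternative. Gaps within a run are shorter than $2\ell$, and gaps between runs are longer than $\ell$. Hence $M\ell\le2\ell+2\sum_i\min\{t_i,\ell\}$, where the $t_i$ are the gaps of $A$. Moreover $\bbE[W(A)]\le\ee^{N/\ell}\prod_ip(t_i)$ and $\Ex[\ee^{\min\{T_1,\ell\}/\ell}]\le\ee^{2\Ex[T_1]/\ell}$. By Chernoff's bound, the mean weight of these sets is at most
\[
\exp\Big(1+\frac N\ell\Big(1+2\Ex[T_1]-\frac H2\Big)\Big)=\ee^{1-N/\ell}\,.
\]

For the second alternative, fix $K$, the lengths $m_1,\ldots,m_K$ of the runs, and the numbers $d_1,\ldots,d_{K-1}\ge1$ of empty blocks between them. Fix also which occupied block contains the origin. By \eqref{eq:chess}, the weight of the corresponding sets has $\theta$-th moment at most
\[
\prod_{i\le K}\Lambda(Q_{m_i}^\theta)\prod_{i<K}C(d_i\ell)^{-(1+\alpha)\theta}\,.
\]
There are at most $Kq$ choices for the block of the origin and $\binom{Kq}K\le(\ee q)^K$ choices for the $m_i$. Each sum over $d_i$ gives at most $Cq\ell^{-(1+\alpha)\theta}$. By Lemma~\ref{lem:runs} and $\sum_im_i\le Kq$, the total for a given $K$ is at most
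\[
K\ell^2w^K\,,\qquad\text{where }w\ceq Cq^2\ell^{-(\alpha-1)\theta}\ee^{C\sqrt{\log\ell}}\,.
\]
By the second inequality in \eqref{eq:sigma}, $w\le1/20$ for small $\beta$. The sum over $K\ge N/R$ is then at most $\ell^2\ee^{-N/R}$. Altogether the left-hand side of \eqref{eq:seed} is at most $\ee^{1-\theta N/\ell}+\ell^2\ee^{-N/R}$, which proves \eqref{eq:seed} for small $\beta$.

\subsection{Arbitrary disorder}

Let $\alpha>1$ and let $\gamma(a)$ be proportional to $(1+|a|)^{-\zeta}$. Fix $\zeta_1\in(1,4\alpha/(3\alpha+1))$. For every $\zeta\le\zeta_1$, the bound \eqref{eq:tau} holds with exponent $\zeta_1$ and an absolute constant $c_0$. We apply Proposition~\ref{prop:key} with these values; its conclusion involves only the actual function $\tau$. Section~\ref{sec:weak} covers all $\beta\le\beta_-$, with $\beta_-\le1$ independent of $\zeta$.

Let $\beta\ge\beta_-$ and put $u\ceq1/\Ex[T_1]$. By \eqref{eq:bridge} and the renewal theorem,
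\[
\liminf_{n\uparrow\infty}\frac1n\log\bbE\big[Z_{n,h_c}^{\theta_*}\big]\ge\theta_*h_cu+\frac{\theta_*^2\beta^2u^2}2\,.
\]
The left-hand side is non-positive by \eqref{eq:apriori}. Hence $h_c\le-4\rho\beta^2$, where $\rho\ceq\theta_*u/8$. With this $\rho$, choose $R$ such that $\theta_R\le1$ and $\beta_-^2R^{2-\zeta_1}\ge C_*\log R$.

By \eqref{eq:kernel}, $\nu([0,R))\le3R\gamma(0)\le3R(\zeta-1)$. This is at most $\rho$ when $\zeta\le\zeta_0\ceq\min\{\zeta_1,1+\rho/(3R)\}$. A set $A$ with $N$ points and $D_R(A)\le3\rho N$ then satisfies $\langle\ind_A,\gamma*\ind_A\rangle\le4\rho N$. Therefore
\[
\bbE\big[W_{N,j}[D_R\le3\rho N]\big]\le\ee^{(h_c+2\rho\beta^2)N}\le\ee^{-2\rho\beta^2N}\,,
\]
which is \eqref{eq:seed} with $\theta=1$.

\section{Free energy and droplets}\label{sec:proofs}

We now derive the theorems from \eqref{eq:key}. In this section constants may depend on $p$, $\gamma$ and $\beta$.

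\subsection{The upper bound}

The estimate \eqref{eq:key} controls sparse configurations. The next lemma shows that dense blocks are exponentially rare. The \emph{free measure} on $[1,M]$ gives to each subset $A$, including the empty one, the probability $W_h(A)/\mathcal Z_M$, where $\mathcal Z_M\ceq1+U_{M,h}$.

\begin{lemma}\label{lem:dense}
For every $\eps\in(0,1)$ there is $c>0$ such that the following holds for all $h\le h_c+c$ and all large $r$. Let $I$ be an interval of $r$ sites. The probability that $I$ contains at least $\eps r$ contacts has $\bbP$-mean at most $\ee^{-cr}$, both under the free measure on $[1,M]\supset I$ and under $\prob_{n,h,\omega}$ with $I\subset[1,n-1]$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Let $V$ be the $W_h$-weight of the subsets of $I$ with at least $\eps r$ points. By \eqref{eq:p}, $p(t)p(t')\le Cr^{1+\alpha}p(t+t'+d)$ whenever $0\le d<r$. So $W_h(A)\le Cr^{1+\alpha}W_h(A\cap I)W_h(A\setminus I)$ for every $A$. The probability in question is thus at most $\min\{1,Cr^{1+\alpha}V\}$, and it suffices to show that $\bbE[V^{\theta_*/2}]$ is exponentially small in $r$.

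Tilting $\bbP$ by $\ee^{t\omega(I)}$, with $t>0$, raises each charge in $I$ by at least $t\beta^2\gamma(0)$. The density of the tilted law has second moment at most $\ee^{t^2\beta^2r}$. By the Cauchy--Schwarz inequality and \eqref{eq:apriori},
\[
\ee^{\theta_*t\beta^2\gamma(0)\eps r/2}\,\bbE[V^{\theta_*/2}]\le\ee^{t^2\beta^2r/2}\,\bbE[V^{\theta_*}]^{1/2}\le Cr^3\ee^{(t^2\beta^2+c)r/2}\,.
\]
Choose $t\ceq\theta_*\gamma(0)\eps/2$ and then $c$ small.
\end{proof}

\begin{proposition}\label{prop:upper}
Suppose that \eqref{eq:tau} and \eqref{eq:key} hold. There is $c>0$ such that for all large integers $r$
\[
f\big(h_c+c_\circ\tau(r)/2\big)\le\ee^{-cr}\,.
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $h\ceq h_c+c_\circ\tau(r)/2$ and let $M$ be a multiple of $r$. Dropping the factors $p\le1$ between consecutive intervals of length $M$ shows that $f(h)\le M^{-1}\bbE[\log\mathcal Z_M]$.

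Cut $[1,M]$ into blocks of $r$ sites, and call a block dense if it contains at least $\eps r$ points. By \eqref{eq:D} we can fix $\eps$, independent of $r$, so that a set $A$ with no dense block has $D_r(A)\le\rho|A|$. Let $\mathcal Z'$ be the $W_h$-weight of the sets with no dense block. Summing \eqref{eq:key} over the first point and the cardinality, we find
\[
\bbE\big[(\mathcal Z')^{\theta_*}\big]\le1+MC_\circ r\sum_{N\ge1}\ee^{-c_\circ\tau(r)N/2}\le CMr^2\,.
\]
Since $\tau(r)\to0$, Lemma~\ref{lem:dense} applies for large $r$. With Markov's inequality it gives $\bbP[\mathcal Z_M>2\mathcal Z']\le2M\ee^{-c'r}$ for some $c'>0$. Finally, $0\le\log\mathcal Z_M\le\sum_{a=1}^M\log(1+\ee^{h+\omega_a})$, which has $L^2$ norm at most $CM$. As $\mathcal Z'\ge1$, the inequalities of Jensen and Cauchy--Schwarz yield
\[
f(h)\le\frac{C\log(Mr)}M+C\sqrt{M\ee^{-c'r}}\,.
\]
Take $M\ceq r\lceil\ee^{c'r/2}\rceil$.
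\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
By Section~\ref{sec:seed} and Proposition~\ref{prop:key}, the bound \eqref{eq:key} holds. Apply Proposition~\ref{prop:upper} with the largest integer $r$ such that $c_\circ c_0r^{1-\zeta}/2\ge\delta$, and use \eqref{eq:tau} and the monotonicity of $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
The numbers $x_r\ceq\inf\{x>0:\phi(x)\ge\ee^{-\sqrt r}\}$ decrease to $0$. Choose a probability measure $\nu$ such that $\tau(r)\ge r^{-1/2}$ for $r\ge1$ and $\tau(r+1)^2>x_r$ for large $r$. Put $\gamma\ceq\int\kk_r\,\nu(\dd r)$. By Section~\ref{sec:strong}, the bound \eqref{eq:key} holds for large $\beta$. For small $\delta$ let $r$ be the largest integer with $\delta\le c_\circ\tau(r)/2$. Then $r$ is large and $\delta>c_\circ\tau(r+1)/2>x_r$. Hence $f(h_c+\delta)\le\ee^{-cr}\le\ee^{-\sqrt r}\le\phi(\delta)$.
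\end{proof}

\subsection{The lower bound}

We need a cluster of $s$ contacts whose cost at $h_c$ is only of surface order, and whose length is polynomial in $s$. The definition of $h_c$ provides the cluster, and \eqref{eq:key} bounds its length.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
We first show that $\chi_\theta(s)\ge1$ for all $s\in\N$ and $\theta\in(\theta_*,1]$. Split the contacts of a trajectory, other than the origin, into groups of $s$ points and a last group of at most $s$ points. Each group is preceded by a gap. By \eqref{eq:chess}, for $\delta>0$
\[
\bbE\Big[\Big(\sum_{n\in\N}Z_{n,h_c+\delta}\Big)^\theta\Big]\le\sum_{l\ge0}\big(\ee^{\delta s}\chi_\theta(s)\big)^l\,\sum_{s'=1}^s\ee^{\delta s}\chi_\theta(s')\,.
\]
If $\chi_\theta(s)<1$, this is finite for small $\delta$, which contradicts $f(h_c+\delta)>0$.

Let $s$ be large and $\theta\ceq\theta_*+\rho/(2s)$. For $N\le2s$ apply \eqref{eq:key} with $r=\max\{R,N/\rho\}$. The condition $D_r\le\rho N$ is then automatic by \eqref{eq:D}, so
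\[
y_\theta(N)\le C\ee^{-cN^{2-\zeta}}\qquad\text{for all }N\le2s\,.
\]
By \eqref{eq:long}, the lengths $L\ge8(1+\beta^2)s^3$ contribute $o(1)$ to $\chi_\theta(s)$. Hence there is $L\le Cs^3$ with $\Lambda(P_{s,L}^\theta)\ge cs^{-4}$.

The $i$-th point of a subset of $[1,L]$ is at distance at least $i$ from $(-\infty,0]$. So \eqref{eq:decouple} gives
\[
\Lambda(P_{s,L}^\theta)\le\ee^{\beta^2\sum_{i\le s}\Gamma(i)}\,\bbE[P_{s,L}^\theta]\le\ee^{Cs^{2-\zeta}}\,\bbE[P_{s,L}^\theta]\,.
\]
Now let $h\ceq h_c+\delta$ and $s\ceq\lceil K\delta^{-1/(\zeta-1)}\rceil$. Put $V\ceq\ee^{\delta s}P_{s,L}$, so that $V\le U_{L,h}$. If the constant $K$ is large, then
\[
\bbE[V^\theta]\ge\exp\big(\theta_*\delta s-Cs^{2-\zeta}\big)\ge\exp(s^{2-\zeta})\,.
\]
As in the proof of Lemma~\ref{lem:rare}, $\bbE[V^2]\le\ee^{C_1s}$ for some $C_1$. Each of the events $V<1$ and $V>\ee^{C_1s}$ thus contributes at most $1$ to $\bbE[V^\theta]$. So there is an integer $t\in[0,C_1s]$ such that
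\[
\ee^{\theta(t+1)}\,\bbP[V\ge\ee^t]\ge\frac{\exp(s^{2-\zeta})-2}{C_1s+1}\,.
\]
Since $(\theta-\theta_*)t$ is bounded, $q\ceq\bbP[U_{L,h}\ge\ee^t]\ge\exp(-\theta_*t+s^{2-\zeta}/2)$ for small $\delta$. The bracket in \eqref{eq:rare} is then at least $(1+\alpha)(s^{2-\zeta}/2-\log L)-C\ge1$. We conclude that $f(h)\ge q/L\ge\ee^{-Cs}$.
\end{proof}

\subsection{Droplets}

\begin{proof}[Proof of Theorem~\ref{thm:droplets}]
Let $r_*\ceq c\,\delta^{-1/(\zeta-1)}$, with $c$ so small that $\delta\le c_\circ\tau(r_*)/2$ for small $\delta$. By \eqref{eq:key}, the sum
\[
G\ceq\sum_{N\ge1}\ee^{\delta N}W_{N,1}[D_{r_*}\le\rho N]
\]
is almost surely finite. Under $\prob_{n,h,\omega}$, the set $A\ceq S\cap[0,n]$ satisfies $D_{r_*}(A)\le\rho|A|$ with probability at most $\ee^{-h-\omega_0}G/Z_{n,h}$. This tends to $0$ because $f(h)>0$. On the complementary event $D_r(A)>\rho|A|$ for every $r\le r_*$. Part $(i)$ now follows from the last inequality in \eqref{eq:D}.

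For part $(ii)$, let $\mathcal N$ be the number of blocks with at least $\eps r/2$ contacts, so that $\varrho_{n,r}\le\eps/2+r\mathcal N/L_n$. By Lemma~\ref{lem:dense}, the mean of $\mathcal N$ is at most $1+(n/r)\ee^{-cr}$. Moreover, almost surely,
\[
\prob_{n,h,\omega}\Big[L_n\le\frac{nf(h)}{2\delta}\Big]\le\ee^{nf(h)/2}\,\frac{Z_{n,h_c}}{Z_{n,h}}\longrightarrow0\,.
\]
The limit superior in part $(ii)$ is therefore at most $\eps/2+2\delta\ee^{-cr}/f(h)$. The lower bound in \eqref{eq:main} completes the proof.
\end{proof}

\subsection{Covariances that are not completely monotone}\label{sec:B}

It remains to prove cases $(i)$ and $(ii)$ of Theorem~\ref{thm:main}, and the corresponding cases of Theorem~\ref{thm:droplets}, under Assumption~\ref{ass}(B). Here constants depend on $p$ and $\gamma$, but not on $\beta$.

Write $c_\gamma(1+|a|)^{-\zeta}$ as a mixture of the kernels $\kk_r$. Let $\nu$ be the restriction of the mixing measure to $[r_0,\infty)$, and put $\gamma_1\ceq\int\kk_r\,\nu(\dd r)$. Choose $r_0$ so large that the mass of $\nu$ is smaller than $\min\widehat\gamma$. Then $\gamma_0\ceq\gamma-\gamma_1$ is a covariance function. The discarded kernels decay exponentially, so $B\ceq\sum_{a\ge1}a|\gamma_0(a)|$ is finite. Define $\tau$, $\kappa_r$ and $\cL_r$ from this $\nu$; then \eqref{eq:tau} still holds.

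Write $\omega=\omega^0+\omega^1$, with independent fields of covariances $\beta^2\gamma_0$ and $\beta^2\gamma_1$. For a tile $F$, let $F'$ be its average over $\omega^0$, which is a tile for $\omega^1$. This operation commutes with reflections and with deterministic shifts of the charges. All tiles to which we applied Proposition~\ref{prop:RP} satisfy $0\le\partial_{\omega_a}\log F\le1$. By Lemma~\ref{lem:interp}, the average of $F_1\otimes\cdots\otimes F_l$ over $\omega^0$ is then within a factor $\ee^{B\beta^2l}$ of $F_1'\otimes\cdots\otimes F_l'$. In particular $\Lambda(F')\le\ee^{B\beta^2}\Lambda(F)$.

Applying Proposition~\ref{prop:RP} to $\omega^1$, we recover \eqref{eq:chess} and \eqref{eq:GD} with an extra factor $\ee^{2B\beta^2}$ per tile. Subadditivity of $\Lambda$ holds up to the same factor. We therefore multiply $\chi_\theta$ by $\ee^{4B\beta^2}$ in its definition, and the right-hand side of \eqref{eq:long} by $\ee^{2B\beta^2}$. Lemma~\ref{lem:onescale} and the inequality $\chi_\theta(s)\ge1$ are then unchanged. The bound $\log\chi_\theta(s)\le C(1+\beta^2)\log r_n$, which drives the induction, also remains true. In Section~\ref{sec:weak} we have $\beta\le1$, so only the constant in $w$ changes.

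Complete monotonicity was used in two other places. In Lemma~\ref{lem:groups} we used that $\gamma$ is non-increasing, and the majorant $C(1+|a|)^{-\zeta}$ serves equally well. In place of \eqref{eq:boundary} we use the pointwise bound $\gamma\ge c\gamma_1$, which gives
\[
N-\langle\ind_A,\gamma*\ind_A\rangle=\sum_{a\in A,\,b\notin A}\gamma(a-b)\ge c\int\big(N-D_r(A)\big)\,\nu(\dd r)\ge\frac{c\,\tau(R)N}2\,.
\]
It then suffices to require $c\,\theta_*^2R\,\tau(R)\ge4$ in Section~\ref{sec:strong}. All other steps use only $\gamma\ge0$, $\sum_a\gamma(a)=1$, \eqref{eq:tau} and $\Gamma(n)\le Cn^{1-\zeta}$. \qed

\begin{thebibliography}{99}

\bibitem{Ber13} Q.~Berger, Comments on the influence of disorder for pinning model in correlated Gaussian environment, \emph{ALEA} 10 (2013), 953--977.

\bibitem{Ber14} Q.~Berger, Pinning model in random correlated environment: appearance of an infinite disorder regime, \emph{J. Stat. Phys.} 155 (2014).

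\bibitem{BGL19} Q.~Berger, G.~Giacomin and H.~Lacoin, Disorder and critical phenomena: the $\alpha=0$ copolymer model, \emph{Probab. Theory Related Fields} 174 (2019).

\bibitem{BL12} Q.~Berger and H.~Lacoin, Sharp critical behavior for pinning models in a random correlated environment, \emph{Stochastic Process. Appl.} 122 (2012).

\bibitem{BP15} Q.~Berger and J.~Poisat, On the critical curves of the pinning and copolymer models in correlated Gaussian environment, \emph{Electron. J. Probab.} 20 (2015), no.~71.

\bibitem{BT13} Q.~Berger and F.~L.~Toninelli, Hierarchical pinning model in correlated random environment, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49 (2013).

\bibitem{Bis09} M.~Biskup, Reflection positivity and phase transitions in lattice spin models, in \emph{Lecture Notes in Math.} 1970, Springer, 2009.

\bibitem{BG04} T.~Bodineau and G.~Giacomin, On the localization transition of random copolymers near selective interfaces, \emph{J. Stat. Phys.} 117 (2004).

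\bibitem{CDDHLS21} X.~Chen, V.~Dagard, B.~Derrida, Y.~Hu, M.~Lifshits and Z.~Shi, The Derrida--Retaux conjecture on recursive models, \emph{Ann. Probab.} 49 (2021).

\bibitem{DGLT09} B.~Derrida, G.~Giacomin, H.~Lacoin and F.~L.~Toninelli, Fractional moment bounds and disorder relevance for pinning models, \emph{Comm. Math. Phys.} 287 (2009).

\bibitem{DR14} B.~Derrida and M.~Retaux, The depinning transition in presence of disorder: a toy model, \emph{J. Stat. Phys.} 156 (2014).

\bibitem{Dys69} F.~J.~Dyson, Existence of a phase-transition in a one-dimensional Ising ferromagnet, \emph{Comm. Math. Phys.} 12 (1969).

\bibitem{FILS78} J.~Fr\"ohlich, R.~Israel, E.~H.~Lieb and B.~Simon, Phase transitions and reflection positivity. I. General theory and long range lattice models, \emph{Comm. Math. Phys.} 62 (1978).

\bibitem{FSS76} J.~Fr\"ohlich, B.~Simon and T.~Spencer, Infrared bounds, phase transitions and continuous symmetry breaking, \emph{Comm. Math. Phys.} 50 (1976).

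\bibitem{G07} G.~Giacomin, \emph{Random Polymer Models}, Imperial College Press, 2007.

\bibitem{GLZ26} G.~Giacomin, A.~Legrand and M.~Zamparo, The localized phase of pinning models with correlated Gaussian disorder, arXiv:2604.01137.

\bibitem{GT06} G.~Giacomin and F.~L.~Toninelli, Smoothing effect of quenched disorder on polymer depinning transitions, \emph{Comm. Math. Phys.} 266 (2006).

\bibitem{Mon17} C.~Monthus, Strong disorder renewal approach to DNA denaturation and wetting: typical and large deviation properties of the free energy, \emph{J. Stat. Mech.} (2017).

\bibitem{Pit82} L.~D.~Pitt, Positively correlated normal variables are associated, \emph{Ann. Probab.} 10 (1982).

\bibitem{Poi13} J.~Poisat, Ruelle--Perron--Frobenius operator approach to the annealed pinning model with Gaussian long-range correlated disorder, \emph{Markov Process. Related Fields} 19 (2013).

\bibitem{SWW26} J.~Song, M.~Wang and R.~Wei, Scaling limit for the pinning model in correlated Gaussian environment beyond the $L^2$-regime, arXiv:2609.03607.

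\bibitem{TC01} L.-H.~Tang and H.~Chat\'e, Rare-event induced binding transition of heteropolymers, \emph{Phys. Rev. Lett.} 86 (2001).

\bibitem{Ton08} F.~L.~Toninelli, Disordered pinning models and copolymers: beyond annealed bounds, \emph{Ann. Appl. Probab.} 18 (2008).

\bibitem{WH83} A.~Weinrib and B.~I.~Halperin, Critical phenomena in systems with long-range-correlated quenched disorder, \emph{Phys. Rev. B} 27 (1983).

\end{thebibliography}

\end{document}
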